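\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exponential law on topological groups]
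{On the range of validity of the exponential law\\ for smooth functions on topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the exponential law
$\Ci(H\times G,\Yc)\simeq\Ci(H,\Ci(G,\Yc))$ on topological groups.
Among the groups whose points are separated by smooth functions, we determine those $G$ for which it holds for every $H$, and those $H$ for which it holds for every $G$.
For each locally compact $G$ we characterize the groups $H$ for which it holds.
We also prove the law for arbitrary direct products of feathered groups, in particular for all \v Cech-complete groups.
In addition, we characterize the topological groups on which every invariant local operator is a polynomial in derivatives along one-parameter subgroups. This answers a question of Belti\c t\u a and Nicolae.
\end{abstract}

\maketitle
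\tableofcontents

\section{Introduction}

Differentiation along one-parameter subgroups makes sense on every topological group (\cite{Ri53}, \cite{BCR81}). It provides a common calculus for locally compact groups, pro-Lie groups (\cite{HM07}), and infinite-dimensional Lie groups (\cite{GN26}).
In order to study enveloping algebras by means of this calculus, Belti\c t\u a and Nicolae made the smooth functions from a group $G$ to a locally convex space $\Yc$ into a locally convex space $\Ec(G,\Yc)$. They proved that the map
\[
\Phi\colon \Ec(H\times G,\Yc)\to\Ec(H,\Ec(G,\Yc)),\qquad \Phi(\varphi)(x)(g)=\varphi(x,g),
\]
is a topological embedding for all $G$ and $H$. The \emph{exponential law} is the assertion that $\Phi$ is onto.
It is stated without hypotheses in the preprint \cite[Th.~4.16]{BN14}, whereas the journal version \cite{BN15} is concerned with the embedding. Some hypothesis is indeed needed, even for compact metrizable $G$ (Example~\ref{ex-torus}).

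The earlier results closest to ours are the following.
\begin{itemize}
\item Nikitin \cite[Th.~A]{Ni16} proved the law when all the spaces $H\times G\times\Lg(H)^m\times\Lg(G)^j$ are $k_\RR$-spaces, where $\Lg(\cdot)$ denotes the space of one-parameter subgroups. She checked this condition when both groups are metrizable and when both are locally compact. See also \cite[Ch.~2]{Ni21}, and \cite[Sect.~1.7]{GN26} for locally convex spaces.
\item Products of locally compact spaces are $k_\RR$-spaces by a theorem of Noble (\cite{No70}, \cite{GM18}).
\item For continuous functions, the necessity of local compactness in questions of this kind goes back to Arens \cite{Ar46}.
\item Invariant local operators on locally compact groups were described in \cite{Ed88} and \cite{Ak95}. On Banach--Lie groups with bump functions, they are limits of polynomials in the derivatives along one-parameter subgroups \cite[Cor.~5.3]{BN14}.
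\end{itemize}

Our main result, Theorem~\ref{main}, enlarges the class of groups for which the law is known and supplies conditions that are necessary as well as sufficient.
First, the law holds if $H$ and $G$ are arbitrary direct products of feathered groups. This contains both of Nikitin's cases, the mixed cases, and all \v Cech-complete groups. Here we verify her condition by means of a lifting property for convergent sequences of one-parameter subgroups.
Second, for locally compact $G$ the law is equivalent to a local finiteness property of $H$, which involves $G$ only through its dimension. Every dense subgroup of a product of feathered groups has this property, although it need not be a $k_\RR$-space.
Third, assuming that smooth functions separate points, we obtain
\[
\begin{aligned}
\text{the law holds for all }H&\iff G\text{ is locally compact and }\dim\Lg(G)<\infty,\\
\text{the law holds for all }G&\iff H\text{ is discrete}.
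\end{aligned}
\]
In general, failure of the law cannot be repaired by another topology on the function space (Proposition~\ref{arens}) or by completion (Example~\ref{ex-cap}).

We also solve the equality problem posed in \cite[Problem~3.14]{BN14}. For an arbitrary topological group, the derivatives along one-parameter subgroups generate the algebra of invariant local operators exactly when each compact subset of $\Lg(G)$ gives a finite-dimensional space of derivatives (Theorem~\ref{equality}). No bump functions are assumed, since we build the cut-off functions from the function that is to be cut off.

Section~\ref{S2} fixes the calculus and collects the results that we quote. Section~\ref{S3} treats one-parameter subgroups of feathered groups. The exponential law is studied in Section~\ref{S4}, and the local operators in Section~\ref{S5}.

\subsection*{General notation}
Topological groups and locally convex spaces are Hausdorff. Vector spaces are real unless stated otherwise. The letters $G$, $H$ stand for topological groups, $\one$ for a unit element, and $V\subseteq G$, $W\subseteq H$ for nonempty open sets. Numbered references to \cite{BN14} are to the version of February 25, 2014.

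\section{Preliminaries}\label{S2}

This section contains definitions and known facts. We follow \cite{BCR81}, \cite{BN14}, and \cite{Ni16} for the calculus, and \cite{HM07} for Lie theory.

\subsection*{Smooth functions and their topology}

Let $\Lg(G)$ be the space of continuous homomorphisms $\RR\to G$ with the compact-open topology. We write $0$ for the trivial one and put $(s\gamma)(t)=\gamma(st)$, so that $s\gamma\to0$ as $s\to0$. Since $\gamma(t)=\gamma(t/n)^n$ for every integer $n\ne0$, uniform convergence on $[0,1]$ implies convergence in $\Lg(G)$.

\begin{definition}
For $f\colon V\to\Yc$ and $\gamma\in\Lg(G)$ put $D_\gamma f(g)=\frac{\de}{\de t}\big|_{t=0}f(g\gamma(t))$.
For a \emph{word} $\gamma=(\gamma_1,\dots,\gamma_j)\in\Lg(G)^j$ put $D_\gamma=D_{\gamma_j}\cdots D_{\gamma_1}$; the empty word gives the identity.
We call $f$ \emph{smooth}, and write $f\in\Ci(V,\Yc)$, if $(g,\gamma)\mapsto D_\gamma f(g)$ is defined and continuous on
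\[
T_j(V):=V\times\Lg(G)^j
\]
for every $j\ge0$. The space $\Ec(V,\Yc)$ is $\Ci(V,\Yc)$ with the seminorms
\[
\|f\|_{K,L,k}=\sup\{|D_\gamma f(g)|\mid g\in K,\ \gamma\in L^j,\ 0\le j\le k\},
\]
where $K\subseteq V$ and $L\subseteq\Lg(G)$ are compact, $k\ge0$, and $|\cdot|$ is a continuous seminorm on $\Yc$.
\end{definition}

Each $D_\gamma$ is a continuous operator on $\Ec(V,\Yc)$. Smoothness is preserved by composition with continuous linear maps. The Leibniz rule holds, and so does the chain rule for $\theta(f_1,\dots,f_n)$ with $\theta\in\Ci(\RR^n,\RR)$. If $E$ is a locally convex space, then $\Lg(E)\simeq E$, and continuous linear maps on $E$ are smooth.

We use the letter $\Phi$ also for the map of the Introduction on $W\times V$.

\begin{lemma}\label{embedding}
The map $\Phi\colon\Ec(W\times V,\Yc)\to\Ec(W,\Ec(V,\Yc))$ is a well-defined topological embedding.
A function on $W\times V$ is smooth if and only if, for all $m,j\ge0$, its mixed partial derivative, taken $j$ times in the second variable and then $m$ times in the first, exists and is continuous on $T_m(W)\times T_j(V)$.
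\end{lemma}

\begin{proof}
See \cite{BN15} and \cite[Cor.~2.14 and Th.~3.3]{Ni16}.
\end{proof}

\subsection*{Facts from Lie theory and topology}

A \emph{pro-Lie group} is a projective limit of finite-dimensional Lie groups.

\begin{lemma}\label{lie}
Let $G$ be a locally compact group or a pro-Lie group.
\begin{itemize}
\item[(a)] With the addition $(\alpha+\beta)(t)=\lim_n(\alpha(t/n)\beta(t/n))^n$, the space $\Lg(G)$ is a topological vector space isomorphic to $\RR^I$ for some set $I$. Continuous homomorphisms between such groups induce continuous linear maps.
\item[(b)] The operator $D_\gamma$ on $\Ec(V,\Yc)$ depends linearly on $\gamma\in\Lg(G)$.
\item[(c)] For every $g_0\in G$ and every continuous linear functional $\lambda$ on $\Lg(G)$ there is $\psi\in\Ci(G,\RR)$ with $D_\gamma\psi(g_0)=\lambda(\gamma)$ for all $\gamma\in\Lg(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $G$ has an open subgroup $\varprojlim G_\iota$ with Lie groups $G_\iota$; in the first case this is the Gleason--Yamabe theorem. Then $\Lg(G)=\varprojlim\Lg(G_\iota)$, which gives (a); see \cite{HM07}.

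For (b), compare \cite[Sect.~1.3.1]{BCR81}. We may take $f$ real valued and $t$ small. Split $f(g(\alpha(t/n)\beta(t/n))^n)-f(g)$ into $2n$ increments. The points $(\alpha(t/n)\beta(t/n))^l$ approximate $(\alpha+\beta)(lt/n)$ uniformly in $0\le l\le n$, because they do so in each $G_\iota$. Letting $n\to\infty$ we get
\[
f(g(\alpha+\beta)(t))-f(g)=\int_0^t(D_\alpha f+D_\beta f)(g(\alpha+\beta)(s))\,\de s,
\]
and (b) follows.

In (c) we may assume $g_0=\one$. The functional $\lambda$ factors through some $\Lg(G_\iota)$. Pull back a function on $G_\iota$ with the corresponding differential, and extend it by zero outside the open subgroup.
\end{proof}

We write $e_i$ for the coordinate vectors of $\RR^I$.
A map is \emph{$k$-continuous} if its restrictions to compact sets are continuous. A completely regular space is a \emph{$k_\RR$-space} if its $k$-continuous real functions are continuous. The same then holds for maps into locally convex spaces.

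\begin{lemma}\label{kR}
Every power $\RR^I$ is a $k_\RR$-space. Open subsets and direct factors of nonempty $k_\RR$-spaces are $k_\RR$-spaces.
\end{lemma}

\begin{proof}
The first assertion is a case of Noble's theorem (\cite{No70}, \cite{GM18}). For a factor, compose with the projection. For an open set $O$, multiply a given $k$-continuous function by a continuous function that equals $1$ near a given point and has support in $O$. The extension of this product by zero is $k$-continuous.
\end{proof}

\section{One-parameter subgroups of feathered groups}\label{S3}

This section supplies the topological input for the positive results, namely Propositions \ref{feathered} and~\ref{dense}.

\subsection*{Lifting modulo a compact subgroup}

\begin{notation}
If $N\subseteq G$ is a compact subgroup normalized by (the values of) $\gamma\in\Lg(G)$, put
\[
\Lambda(\gamma,N)=\{\eta\in\Lg(G)\mid(\forall t\in\RR)\ \eta(t)\in\gamma(t)N\}.
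\]
A sequence of sets $C_n\subseteq G$ \emph{approaches} $N$ if each neighborhood of $N$ contains $C_n$ for all large $n$. In that case every net $x_\iota\in C_{n_\iota}$ with $n_\iota\to\infty$ has a subnet converging to a point of $N$.
\end{notation}

The second assertion of the next lemma is a form of Iwasawa's theorem on compact normal subgroups \cite{Iw49}.

\begin{lemma}\label{fibre}
The space $\Lambda(\gamma,N)$ is homeomorphic to a power of $\RR$. It contains a one-parameter subgroup that centralizes $N$.
\end{lemma}

\begin{proof}
The subgroup $S=\{(x,t)\in G\times\RR\mid x\in\gamma(t)N\}$ is homeomorphic to $N\times\RR$, hence locally compact. The projection $S\to\RR$ induces a continuous linear functional $\lambda$ on $\Lg(S)\simeq\RR^I$. The map $\eta\mapsto(\eta,\mathrm{id}_\RR)$ is a homeomorphism of $\Lambda(\gamma,N)$ onto $\lambda^{-1}(1)$. As $\lambda$ involves only finitely many coordinates, this hyperplane is homeomorphic to a power of $\RR$.

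Conjugation by $N\times\{0\}$ gives a continuous linear action of $N$ on $\Lg(S)$ which preserves $\lambda$. Averaging an orbit in $\lambda^{-1}(1)$ with respect to Haar measure produces a fixed point in $\lambda^{-1}(1)$.
\end{proof}

\begin{lemma}\label{lift}
Let $N\subseteq G$ be a compact subgroup normalized by $\gamma_0,\gamma_1,\ldots\in\Lg(G)$. Assume that the sets $\{\gamma_0(-t)\gamma_n(t)\mid0\le t\le2\}$ approach $N$. Then there exist $\gamma_n'\in\Lambda(\gamma_n,N)$ with $\gamma_n'\to\gamma_0$ in $\Lg(G)$.
\end{lemma}

\begin{proof}
Step 1: Reduction to a central subgroup.
Let $Z$ be the centralizer of $N$ in $G$. It is closed, and $A:=Z\cap N$ is compact and central in $Z$. By Lemma~\ref{fibre} we can choose $\eta_n\in\Lambda(\gamma_n,N)\cap\Lg(Z)$ for $n\ge0$. Then $\gamma_0(t)=\eta_0(t)\nu(t)$ with $\nu\in\Lg(N)$. Put
\[
\delta_n(t)=\eta_0(-t)\eta_n(t)\in Z\cap\gamma_0(-t)\gamma_n(t)N.
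\]
The sets $\delta_n([0,2])$ approach $N$ and lie in the closed set $Z$, so they approach $A$. Also
\begin{equation}\label{cocycle}
\delta_n(s+t)=\eta_0(-t)\delta_n(s)\eta_0(t)\,\delta_n(t).
\end{equation}

Step 2: Almost additive functions.
Let $\chi$ belong to the dual group $\widehat A$. Extend it to a continuous function $\psi$ on the completely regular space $Z$, and set $\tilde\chi(z)=\int_A\psi(za)\overline{\chi(a)}\,\de a$. Then $\tilde\chi$ is continuous, extends $\chi$, and satisfies $\tilde\chi(za)=\tilde\chi(z)\chi(a)$ for $a\in A$. Put $h_n^\chi=\tilde\chi\circ\delta_n$. Since the sets $\delta_n([0,2])$ approach $A$, we have
\[
|h_n^\chi|\to1,\qquad h_n^{\chi\chi'}-h_n^\chi h_n^{\chi'}\to0\qquad\text{uniformly on }[0,2].
\]
Moreover $h_n^\chi(s+t)-h_n^\chi(s)h_n^\chi(t)\to0$ uniformly on $[0,1]^2$. Indeed, any net of triples $(n,s,t)$ with $n\to\infty$ has a subnet along which $t$ converges, $\delta_n(s)\to a\in A$, and $\delta_n(t)\to b\in A$. Along this subnet $\delta_n(s+t)\to ab$, by \eqref{cocycle} and the centrality of $a$.

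For $n$ so large that $h^\chi_n$ has no zero on $[0,2]$, write $h_n^\chi=|h_n^\chi|\exp(\ie\theta_n^\chi)$ with $\theta_n^\chi$ real and continuous and $\theta_n^\chi(0)=0$. For the finitely many other $n$ put $\theta_n^\chi=0$. If continuous real functions $u_n$ on a connected space vanish at a point and $\exp(\ie u_n)\to1$ uniformly, then $u_n\to0$ uniformly. Therefore
\begin{gather}
\theta_n^{\chi\chi'}(1)-\theta_n^\chi(1)-\theta_n^{\chi'}(1)\to0,\label{additive}\\
\eps_n^\chi:=\sup_{s,t\in[0,1]}|\theta_n^\chi(s+t)-\theta_n^\chi(s)-\theta_n^\chi(t)|\to0.\nonumber
\end{gather}
We now use the doubling argument of Hyers \cite{Hy41}. Let $r(t)=\theta_n^\chi(t)-t\theta_n^\chi(1)$, and let $|r|$ attain its maximum $\mu$ over $[0,1]$ at $t_0$. Since $r(1)=0$, we have $|r|\le\mu+\eps_n^\chi$ on $[0,2]$. Hence $2\mu\le|r(2t_0)|+\eps_n^\chi\le\mu+2\eps_n^\chi$, that is,
\begin{equation}\label{hyers}
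\sup_{t\in[0,1]}|\theta_n^\chi(t)-t\theta_n^\chi(1)|\le2\eps_n^\chi\to0.
\end{equation}

Step 3: Correction for all characters at once.
Let $c_0\subseteq\RR^\NN$ be the space of null sequences. By \eqref{additive}, $\chi\mapsto(\theta_n^\chi(1))_n+c_0$ is a homomorphism $\widehat A\to\RR^\NN/c_0$. Compose it with an algebraic linear section of $\RR^\NN\to\RR^\NN/c_0$. This gives homomorphisms $\kappa_n\colon\widehat A\to\RR$ such that $\kappa_n(\chi)-\theta_n^\chi(1)\to0$ for each $\chi$. By Pontryagin duality there are $\nu_n\in\Lg(A)$ with $\chi(\nu_n(t))=\exp(\ie t\kappa_n(\chi))$.

Put $\delta_n'(t)=\delta_n(t)\nu_n(-t)$. By \eqref{hyers},
\[
\tilde\chi(\delta_n'(t))=h_n^\chi(t)\exp(-\ie t\kappa_n(\chi))\to1\quad\text{uniformly on }[0,1]
\]
for each $\chi$. The sets $\delta_n'([0,1])$ approach $A$, and characters separate the points of $A$. Thus every convergent net $\delta'_n(t)$ with $n\to\infty$ and $t\in[0,1]$ has limit $\one$, and so $\delta_n'\to\one$ uniformly on $[0,1]$.

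Finally let $\gamma_n'(t)=\eta_n(t)\nu_n(-t)\nu(t)$. The three factors commute, so $\gamma_n'\in\Lambda(\gamma_n,N)$. Since $\gamma_0(-t)\gamma_n'(t)=\delta_n'(t)$, we have $\gamma_n'\to\gamma_0$.
\end{proof}

\subsection*{Products of feathered groups}

\begin{definition}
A topological group is \emph{feathered} if it has a compact subgroup of countable character, that is, one with a countable base of neighborhoods in the group. Metrizable groups, locally compact groups, and \v Cech-complete groups are feathered \cite[Sect.~4.3]{AT08}.
\end{definition}

For the rest of this section $P=\prod_aP_a$ is the product of an arbitrary family of feathered groups. A subgroup $N=\prod_aN_a$ is \emph{admissible} if each $N_a$ is a compact subgroup of countable character in $P_a$. For every such $N_a$ we fix a decreasing base $(O_n(N_a))_{n\ge1}$ of open neighborhoods. The next lemma is the usual Kakutani--Kodaira construction.

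\begin{lemma}\label{shrink}
Let $N$ be admissible, $U$ a neighborhood of $\one\in P$, and $\gamma_0,\dots,\gamma_l\in\Lg(P)$. Then $N\cap U$ contains an admissible subgroup normalized by $\gamma_0,\dots,\gamma_l$.
\end{lemma}

\begin{proof}
Working in each coordinate, we may assume that there is only one factor. The set $C=\bigcup_i\gamma_i([-1,1])$ is compact and symmetric. Choose symmetric open neighborhoods $U_n\subseteq U\cap O_n(N)$ of $\one$ such that $U_{n+1}^2\subseteq U_n$ and $cU_{n+1}c^{-1}\subseteq U_n$ for $c\in C$. Then $M=\bigcap_nU_n=\bigcap_n\overline{U_n}$ is a closed subgroup of $N$ normalized by $C$. Any sequence $x_n\in U_n$ approaches $N$ and so has a cluster point, which lies in $M$. Hence every open set containing $M$ contains some $U_n$.
\end{proof}

\begin{notation}\label{chain}
A \emph{chain} consists of admissible subgroups $N_0\supseteq N_1\supseteq\cdots$ and finite sets of indices $B_0\subseteq B_1\subseteq\cdots$. Given a chain, we put $N_\infty=\bigcap_nN_n$ and, for $n\ge1$,
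\[
\begin{aligned}
\Omega_n&=\{x\in P\mid x_a\in O_n(N_{l,a})\text{ for all }l<n\text{ and }a\in B_{n-1}\},\\
\Omega_n^*&=\{x\in\Omega_n\mid x_a=\one\text{ for all }a\notin B_n\}.
\end{aligned}
\]
The set $\Omega_n$ is an open neighborhood of $\one$, and it depends only on the terms of index less than $n$. So it can be used in choosing $N_n$ and $B_n$.
\end{notation}

\begin{lemma}\label{approach}
For every chain, the sets $\Omega_n^*$ approach $N_\infty$.
\end{lemma}

\begin{proof}
By compactness, each neighborhood of $N_\infty$ contains a set $\prod_aU_a$ with $U_a\supseteq N_{\infty,a}$ open and $U_a=P_a$ for all but finitely many $a$. It therefore suffices to consider one index $a$. If $a\notin\bigcup_nB_n$, then $x_a=\one$ on every $\Omega_n^*$. Otherwise, compactness gives $l$ with $N_{l,a}\subseteq U_a$. For large $n$ we then have $x_a\in O_n(N_{l,a})\subseteq U_a$ on $\Omega_n$.
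\end{proof}

The following proof combines Lemma~\ref{lift} with Noble's method of changing finitely many coordinates at a time (\cite{No70}, \cite{GM18}).

\begin{proposition}\label{feathered}
The space $P\times\Lg(P)$ is a $k_\RR$-space.
\end{proposition}

\begin{proof}
Suppose that a $k$-continuous real function $\phi$ is discontinuous at a point $z_0$. After a translation in $P$ and an affine change of $\phi$, we may assume that $z_0=(\one,\gamma_0)$, that $\phi(z_0)=0$, and that every neighborhood of $z_0$ contains a point where $|\phi|>1$. By $k$-continuity and Lemma~\ref{shrink}, there is an admissible $N_0$, normalized by $\gamma_0$, with
\begin{equation}\label{start}
|\phi(g,\gamma_0)|<1\quad\text{for }g\in N_0.
\end{equation}
Put $B_0=\emptyset$. We construct a chain and points $(g_n,\gamma_n)$, $n\ge1$, such that
\begin{itemize}
\item[(i)] $g_n\in\Omega_n^*$, and $\gamma_0(-t)\gamma_n(t)\in\Omega_n^*$ for $0\le t\le2$;
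\item[(ii)] $N_n$ is normalized by $\gamma_0,\dots,\gamma_n$;
\item[(iii)] $|\phi(g_n,\eta)|>1$ for all $\eta\in\Lambda(\gamma_n,N_n)$.
\end{itemize}

At stage $n$, choose $z=(g,\gamma)$ with $|\phi(z)|>1$ so close to $z_0$ that $g\in\Omega_n$ and $\gamma_0(-t)\gamma(t)\in\Omega_n$ for $0\le t\le2$. Identify $P\times\Lg(P)$ with $\prod_a(P_a\times\Lg(P_a))$. For a finite set $B$ of indices, let $z^B$ agree with $z$ on $B$ and with $z_0$ elsewhere. The net $(z^B)$ converges to $z$ inside the compact set $\prod_a\{z_a,z_{0,a}\}$. So there is a finite $B_n\supseteq B_{n-1}$ with $|\phi(z^{B_n})|>1$. The point $(g_n,\gamma_n):=z^{B_n}$ satisfies (i).

Next choose an admissible $M\subseteq N_{n-1}$ normalized by $\gamma_n$. By Lemmas \ref{fibre} and~\ref{kR}, the function $\phi(g_n,\cdot)$ is continuous on $\Lambda(\gamma_n,M)$. Hence there is a neighborhood $U$ of $\one$ such that $|\phi(g_n,\eta)|>1$ whenever $\eta\in\Lg(P)$ and $\eta(t)\in\gamma_n(t)(M\cap U)$ for all $t$. Lemma~\ref{shrink} gives an admissible $N_n\subseteq M\cap U$ satisfying (ii), and then (iii) holds too.

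Every $\gamma_n$ normalizes $N_\infty$. By (i) and Lemmas \ref{approach} and~\ref{lift}, there are $\gamma_n'\in\Lambda(\gamma_n,N_\infty)$ with $\gamma_n'\to\gamma_0$. The points $g_n$ approach $N_\infty$. Thus the sequence $(g_n,\gamma_n')$ lies in the compact set
\[
(N_\infty\cup\{g_1,g_2,\dots\})\times\{\gamma_0,\gamma_1',\gamma_2',\dots\}
\]
and has a cluster point $(g,\gamma_0)$ with $g\in N_\infty$. By (iii) and $k$-continuity, $|\phi(g,\gamma_0)|\ge1$. This contradicts \eqref{start}.
\end{proof}

\subsection*{Dense subgroups}

\begin{definition}\label{box}
For a normed space $\Zc$ and a set $I$, let $\Zc^{(I)}$ be the space of finitely supported families $z=(z_i)_{i\in I}$ in $\Zc$, with the seminorms
\[
q_c(z)=\sup_{i\in I}c_i\|z_i\|,\qquad c\in(0,\infty)^I.
\]
A map $f=(f_i)_{i\in I}\colon W\to\Zc^{(I)}$ is \emph{locally finite} if each point has a neighborhood on which all but finitely many $f_i$ vanish identically.
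\end{definition}

The next statement is akin to the theorem of Gabriyelyan and Reznichenko that feathered groups are $\kappa$-Fr\'echet--Urysohn \cite[Th.~6.1]{GR25}. In our situation, however, $H$ may have no nontrivial convergent sequences.

\begin{proposition}\label{dense}
If $H$ is a dense subgroup of $P$, then every continuous map $f\colon W\to\Zc^{(I)}$ is locally finite.
\end{proposition}

\begin{proof}
Suppose that the condition fails at some point, which we may take to be $\one$. We construct a chain, starting with any admissible $N_0$ and with $B_0=\emptyset$.

At stage $n$, infinitely many $f_i$ are not identically zero on $W\cap\Omega_n$. Choose an index $i_n$ not used before with $f_{i_n}(\one)=0$, a point $y\in W\cap\Omega_n$, and $\eps_n>0$ such that $\|f_{i_n}(y)\|>\eps_n$. There is a basic open neighborhood $Q_n$ of $y$ in $P$ with $Q_n\cap H\subseteq W$ and
\begin{equation}\label{large}
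\|f_{i_n}\|>\eps_n\quad\text{on }Q_n\cap H.
\end{equation}
Let the finite set $B_n\supseteq B_{n-1}$ contain all coordinates restricted by $Q_n$. Replacing the other coordinates of $y$ by $\one$ gives a point $x_n\in Q_n\cap\Omega_n^*$. Choose an admissible $N_n\subseteq N_{n-1}$ with $x_nN_n\subseteq Q_n$.

Now use the continuity of $f$ at $\one$ for a seminorm $q_c$ with $c_{i_n}=1/\eps_n$. It yields an open neighborhood $U$ of $\one$ in $P$ such that $\|f_{i_n}\|<\eps_n$ on $U\cap W$ for all $n$. By Lemma~\ref{approach}, $x_n\in UN_\infty$ for large $n$. Then $U$ meets $x_nN_\infty\subseteq Q_n$. The nonempty open set $U\cap Q_n$ meets $H$, which contradicts \eqref{large}.
\end{proof}

\section{Necessary and sufficient conditions for the exponential law}\label{S4}

This section leads up to Theorem~\ref{main}. We first reduce the problem to a question of joint continuity.

\subsection*{A criterion in terms of partial derivatives}

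\begin{definition}
The pair $(W,V)$ is \emph{exponential} if
\[
\Phi\colon\Ec(W\times V,\Yc)\to\Ec(W,\Ec(V,\Yc))
\]
is onto for every locally convex space $\Yc$. By Lemma~\ref{embedding}, $\Phi$ is then an isomorphism of locally convex spaces.
\end{definition}

For a smooth map $F\colon W\to\Ec(V,\Yc)$ and $m,j\ge0$, define
\[
F_{mj}\colon T_m(W)\times T_j(V)\to\Yc,\qquad F_{mj}(x,\beta;g,\alpha)=D_\alpha\bigl((D_\beta F)(x)\bigr)(g).
\]

\begin{lemma}\label{criterion}
The map $F_{mj}$ is continuous on $T_m(W)\times C$ for every compact $C\subseteq T_j(V)$. The map $F$ belongs to the range of $\Phi$ if and only if all $F_{mj}$ are continuous. To prove that $(W,V)$ is exponential, it suffices to consider normed spaces $\Yc$.
\end{lemma}

\begin{proof}
By the definition of the topology of $\Ec(V,\Yc)$, the map $(x,\beta)\mapsto F_{mj}(x,\beta;\cdot)|_C$ is continuous into $\mathcal{C}(C,\Yc)$ with uniform convergence. This gives the first assertion. The map $h\mapsto D_\alpha h(g)$ is continuous and linear, so it commutes with $D_\beta$. Hence the $F_{mj}$ are the mixed partial derivatives of $F_{00}$, and the second assertion follows from Lemma~\ref{embedding}. Finally, continuity of $F_{mj}$ can be tested by composing with continuous linear maps from $\Yc$ to normed spaces.
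\end{proof}

\subsection*{Locally compact groups}

\begin{proposition}\label{lc}
Let $G$ be locally compact, with $\Lg(G)=\RR^I$. Then $(W,V)$ is exponential if and only if, for every normed space $\Zc$, every smooth map $W\to\Zc^{(I)}$ is locally finite.
\end{proposition}

\begin{proof}
Suppose that $(W,V)$ is exponential, and let $f\colon W\to\Zc^{(I)}$ be smooth. Fix $g_0\in V$. By Lemma~\ref{lie}(c) there are $\psi_i\in\Ci(V,\RR)$ with $D_\alpha\psi_i(g_0)=\alpha_i$ for $\alpha\in\RR^I$. Let $\Yc$ be the vector space $\Zc^{(I)}$ with the single norm $\sup_i\|z_i\|$, and define
\[
S\colon\Zc^{(I)}\to\Ec(V,\Yc),\qquad (Sz)(g)=(\psi_i(g)z_i)_{i\in I}.
\]
This linear map is continuous, since $\|Sz\|_{K,L,k}=\sup_i\|\psi_i\|_{K,L,k}\|z_i\|$. So $F=S\circ f$ is smooth, and by Lemma~\ref{criterion} the map
\[
(x,\alpha)\mapsto F_{01}(x;g_0,\alpha)=(\alpha_if_i(x))_{i\in I}\in\Yc
\]
is continuous. Given $x_0\in W$, it is bounded on a neighborhood $W_0\times O$ of $(x_0,0)$. For all but finitely many $i$ we have $\RR e_i\subseteq O$, and for these $i$ the function $f_i$ vanishes on $W_0$.

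Conversely, assume the local finiteness condition. Let $\Yc$ be normed, $x_0\in W$, and $K\subseteq V$ compact with nonempty interior $K^\circ$. For $w\in I^j$ and $\alpha\in\Lg(G)^j$ put $e_w=(e_{w_1},\dots,e_{w_j})$ and $\alpha^w=\prod_l(\alpha_l)_{w_l}$. We claim that for every smooth $F\colon W\to\Ec(V,\Yc)$ and every $j\ge0$ there are an open neighborhood $W_0$ of $x_0$ and a finite set $J\subseteq I^j$ with
\begin{equation}\label{expansion}
D_\alpha(F(x))(g)=\sum_{w\in J}\alpha^wD_{e_w}(F(x))(g)
\qquad(x\in W_0,\ g\in K^\circ,\ \alpha\in\Lg(G)^j).
\end{equation}

The case $j=0$ is trivial. For $j=1$ let $\Zc=\mathcal{C}(K,\Yc)$ and $Th=((D_{e_i}h)|_K)_{i\in I}$. For each $c\in(0,\infty)^I$ the set $\{0\}\cup\{c_ie_i\mid i\in I\}$ is compact in $\RR^I$. Hence $\sup_ic_i\|(Th)_i\|$ is finite, and it is a continuous seminorm of $h\in\Ec(V,\Yc)$. Finiteness for all $c$ forces $Th$ to have finite support. Thus $T\colon\Ec(V,\Yc)\to\Zc^{(I)}$ is continuous and linear, and $T\circ F$ is locally finite. This gives \eqref{expansion} for $j=1$, because $\alpha\mapsto D_\alpha h(g)$ is continuous and linear and the $e_i$ span a dense subspace of $\RR^I$. To pass from $j$ to $j+1$, differentiate \eqref{expansion} on the open set $K^\circ$ and apply the case $j=1$ to the finitely many smooth maps $D_{e_w}\circ F$, $w\in J$.

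Differentiating \eqref{expansion} with respect to $x$, we obtain
\[
F_{mj}(x,\beta;g,\alpha)=\sum_{w\in J}\alpha^wF_{mj}(x,\beta;g,e_w)\quad\text{on }T_m(W_0)\times T_j(K^\circ).
\]
The right side is continuous, by Lemma~\ref{criterion} applied to $C=K\times\{e_w\}$. As $x_0$ and $K$ were arbitrary, all $F_{mj}$ are continuous.
\end{proof}

\subsection*{The evaluation map}

\begin{lemma}\label{eval}
Let $\mathrm{ev}\colon\Ci(V,\RR)\times V\to\RR$, $\mathrm{ev}(h,g)=h(g)$.
\begin{itemize}
\item[(a)] If smooth functions separate the points of $V$ and $\mathrm{ev}$ is continuous on $\Ec(V,\RR)\times V$, then $G$ is locally compact.
\item[(b)] If $G$ is locally compact and $\mathrm{ev}$ is smooth for some locally convex topology on $\Ci(V,\RR)$, then $\dim\Lg(G)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are a nonempty open set $V_0\subseteq V$, a seminorm $\|\cdot\|_{K,L,k}$, and a constant $C$ such that $|h(g)|\le C\|h\|_{K,L,k}$ for $g\in V_0$. Suppose that $g\in V_0\setminus K$. For each $y\in K$, composing a separating function with a function on $\RR$ gives a smooth function that equals $1$ at $g$ and vanishes near $y$. A finite product $h$ of these functions vanishes near $K$, and $h(g)=1$. This contradicts the estimate, so $V_0\subseteq K$.

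(b) Write $\Lg(G)=\RR^I$ and fix $g_0\in V$. The bilinear form $(h,\alpha)\mapsto D_\alpha h(g_0)$ is continuous. Hence it vanishes on $\Ci(V,\RR)\times\{e_i\}$ for all but finitely many $i$. By Lemma~\ref{lie}(c) this happens for no $i$, so $I$ is finite.
\end{proof}

\begin{theorem}\label{main}
Let $G$ and $H$ be topological groups, and let $V\subseteq G$ and $W\subseteq H$ be nonempty open sets.
\begin{itemize}
\item[(a)] If $H$ and $G$ are direct products of feathered groups, then $(W,V)$ is exponential.
\item[(b)] Let $G$ be locally compact, with $\Lg(G)\simeq\RR^I$. Then $(W,V)$ is exponential if and only if all smooth maps $W\to\Zc^{(I)}$, with $\Zc$ normed, are locally finite. This holds whenever $H$ is a dense subgroup of a direct product of feathered groups.
\item[(c)] Assume that smooth functions separate the points of $V$. Then $(H',V)$ is exponential for every topological group $H'$ if and only if $G$ is locally compact and $\dim\Lg(G)<\infty$.
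\item[(d)] Assume that smooth functions separate the points of $W$. Then $(W,G')$ is exponential for every topological group $G'$ if and only if $H$ is discrete.
\end{itemize}
In {\rm(c)} and {\rm(d)} it suffices to test $\Yc=\RR$, with $H'$ and $G'$ additive groups of locally convex spaces.
\end{theorem}

\begin{proof}
(a) The space $T_m(W)\times T_j(V)$ is open in a direct factor of $P\times\Lg(P)$, where $P=H^{m+1}\times G^{j+1}$. By Proposition~\ref{feathered} and Lemma~\ref{kR} it is a $k_\RR$-space. We conclude as in \cite[Th.~A]{Ni16}: the maps $F_{mj}$ are $k$-continuous by Lemma~\ref{criterion}, hence continuous.

(b) This follows from Propositions \ref{lc} and~\ref{dense}.

(c) If $G$ is locally compact and $I$ is finite, the condition in (b) holds trivially. For the converse take $H'=\Ec(V,\RR)$. The identity $H'\to\Ec(V,\RR)$ is smooth, and it lies in the range of $\Phi$ only if $\mathrm{ev}$ is smooth. Now apply both parts of Lemma~\ref{eval}.

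(d) If $H$ is discrete, then so is $T_m(W)$, and all $F_{mj}$ are continuous. For the converse let $E=\Ci(W,\RR)$, let $E^*$ be its algebraic dual, and let $G'$ be $E$ with the weak topology $\sigma(E,E^*)$. Compact subsets of $G'$ are finite dimensional, since every infinite linearly independent set is unbounded. Hence the inclusion $E^*\to\Ec(G',\RR)$ is continuous when $E^*$ has the topology of pointwise convergence. With this topology $E^*$ is a power of $\RR$, and the map $x\mapsto\delta_x\in E^*$, where $\delta_x(h)=h(x)$, has smooth coordinates. So it is a smooth map $W\to\Ec(G',\RR)$.

If it lies in the range of $\Phi$, then $(x,h)\mapsto h(x)$ is continuous. It is then bounded on $W_0\times E_0$ for a nonempty open $W_0\subseteq W$ and a subspace $E_0$ of finite codimension. The functionals $\delta_x$, $x\in W_0$, vanish on $E_0$. They are distinct characters of the algebra $E$, hence linearly independent. So $W_0$ is finite, and $H$ is discrete.
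\end{proof}

\begin{remark}
The separation hypothesis holds on locally compact groups, pro-Lie groups, locally convex spaces, and chart domains of Banach--Lie groups. It cannot be omitted. On $L^p[0,1]$ with $0<p<1$ all smooth functions are constant, because their differentials are continuous and linear. This group therefore forms an exponential pair with every group, in either order.
\end{remark}

The obstruction in Theorem~\ref{main}(c) is not caused by the choice of the topology of $\Ec(V,\RR)$. To see this we adapt the covering argument of \cite{Ar46}.

\begin{proposition}\label{arens}
Assume that the topology of $V$ is initial for $E=\Ci(V,\RR)$. Suppose that $E$ has a locally convex topology $\tau$ such that, for every topological group $H$, a map $F\colon H\to(E,\tau)$ is smooth exactly when $(x,g)\mapsto F(x)(g)$ is smooth. Then $G$ is locally compact and $\dim\Lg(G)<\infty$.
\end{proposition}

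\begin{proof}
Taking $H=(E,\tau)$ shows that $\mathrm{ev}$ is smooth. So $\mathrm{ev}$ is bounded on $O\times V_0$, where $O$ is a $\tau$-neighborhood of $0$ and $V_0$ is a closed neighborhood of some point of $V$. By Lemma~\ref{eval}(b) it suffices to prove that $V_0$ is compact.

Let $\mathcal W$ be an open cover of $V$. Let $\mathcal B$ be the family of open sets whose closures in $V$ are covered by finitely many members of $\mathcal W$. It covers $V$ and is stable under finite unions. Let $H$ be the additive group $E$ with the subgroups $E_U=\{h\mid h|_U=0\}$, $U\in\mathcal B$, as basic neighborhoods of $0$. On $(h_0+E_U)\times U$ the map $\mathrm{ev}$ equals $(h,g)\mapsto h_0(g)$, so it is smooth on $H\times V$. Hence the identity $H\to(E,\tau)$ is continuous, and $E_U\subseteq O$ for some $U\in\mathcal B$. Since $E_U$ is a vector space, its elements vanish on $V_0$. By the assumption on the topology of $V$, for each $g\notin\overline U$ there is $h\in E_U$ with $h(g)\ne0$. Thus $V_0\subseteq\overline U$, and $V_0$ is covered by finitely many members of $\mathcal W$.
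\end{proof}

\subsection*{Examples}

\begin{example}
By Theorem~\ref{main}(b), the law holds for every locally compact $G$ if $H$ is a subgroup of a feathered group, since the closure of $H$ is feathered. This covers all locally precompact groups. It also holds if $H$ is a locally convex space with its weak topology, since $H$ is then dense in a power of $\RR$. For instance, let $H$ be an infinite-dimensional vector space $E$ with the topology $\sigma(E,E^*)$. Every norm on $E$ is $k$-continuous and discontinuous, so the hypothesis of \cite[Th.~A]{Ni16} fails for $H$, whatever $G$ is.
\end{example}

\begin{example}\label{ex-torus}
The identity of $\RR^{(\NN)}$ is not locally finite, so the law fails for $H=\RR^{(\NN)}$ and $G=\TT^\NN$. Explicitly, $F(x)(g)=\sum_nx_ng_n$ defines a continuous linear map $H\to\Ec(G,\CC)$, but $F_{01}(x;\one,\alpha)=\ie\sum_nx_n\alpha_n$ is discontinuous.
\end{example}

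\begin{example}\label{ex-cap}
The range of $\Phi$ need not be dense. There is a Banach space $E$ whose identity is not a limit of compact operators uniformly on compact sets \cite[Th.~1.g.4]{LT79}. Let $G=E$, let $H$ be the dual $E'$ with the topology of compact convergence, and let $F\colon H\to\Ec(E,\RR)$ be the inclusion.

If $\varphi\in\Ci(H\times G,\RR)$, its mixed second derivative at the origin is a continuous bilinear form $b$. So $|b(\xi,v)|\le\|v\|\sup_C|\xi|$ for some compact absolutely convex $C\subseteq E$. By the Mackey--Arens and bipolar theorems, $b(\xi,v)=\xi(Tv)$ for an operator $T$ that maps the unit ball into $C$. The unit ball of $E'$ is compact in $H$. Therefore, if a net $\Phi(\varphi)$ converged to $F$, the corresponding compact operators $T$ would converge to the identity uniformly on compact sets, which is impossible.
\end{example}

\section{Generation of invariant local operators}\label{S5}

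We turn to the question for which the exponential law was developed in \cite{BN14}. Put $\Ec(G)=\Ec(G,\CC)$. Let $\Uc(G)$ be the algebra of continuous complex-linear operators on $\Ec(G)$ that commute with left translations and do not enlarge supports. Let $\Uc_0(G)$ be its unital subalgebra generated by the $D_\gamma$, $\gamma\in\Lg(G)$. Problem~3.14 of \cite{BN14} asks about the gap between these algebras, and in particular for conditions under which they are equal. Note that each $R\in\Uc(G)$ is determined by the functional $f\mapsto Rf(\one)$.

\subsection*{Arbitrary topological groups}

The classical description of distributions with point support uses cut-off functions obtained by dilation. We replace the coordinates in that argument by the derivatives of the function itself, scaled according to their order.

\begin{lemma}\label{cutoff}
Let $R\in\Uc(G)$ satisfy $|Rh(\one)|\le C_0\|h\|_{K,L,k}$ for all $h\in\Ec(G)$, and let $f\in\Ec(G)$. Assume that for each $0\le j\le k$ the functions $D_\gamma f$, $\gamma\in L^j$, vanish at $\one$, and that their restrictions to $K$ span a finite-dimensional space. Then $Rf(\one)=0$.
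\end{lemma}

\begin{proof}
For $j\le k$ choose a finite set $S_j\subseteq L^j$ such that the functions $(D_\sigma f)|_K$, $\sigma\in S_j$, form a basis of that space. The family $(D_\gamma f)|_K$, $\gamma\in L^j$, is uniformly bounded, so its coefficients in this basis are bounded. Thus
\begin{equation}\label{dominate}
|D_\gamma f(x)|\le C\sum_{\sigma\in S_j}|D_\sigma f(x)|\qquad(x\in K,\ \gamma\in L^j,\ j\le k).
\end{equation}
Here and below, $C$ denotes constants independent of $x$, of the words, and of $\eps$.

Fix $\theta\in\Ci(\CC,\RR)$ equal to $1$ near $0$ and vanishing outside the unit disc. For $0<\eps\le1$ put
\[
h_\sigma=\eps^{j-k-1}D_\sigma f\quad(\sigma\in S_j),\qquad
\chi_\eps=\prod_{j=0}^k\prod_{\sigma\in S_j}\theta\circ h_\sigma.
\]
The function $\chi_\eps$ is smooth and equals $1$ near $\one$. Since $R$ is local, $Rf(\one)=R(\chi_\eps f)(\one)$. It remains to prove that $\|\chi_\eps f\|_{K,L,k}\le C\eps$.

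Let $x\in K$. If $|h_\sigma(x)|>1$ for some $\sigma$, then $\chi_\eps f$ vanishes near $x$. Otherwise
\begin{equation}\label{small}
|D_\gamma f(x)|\le C\eps^{k+1-j}\qquad(\gamma\in L^j,\ 0\le j\le2k).
\end{equation}
For $j\le k$ this follows from \eqref{dominate}. For $j>k$ it follows from compactness, as $\eps^{k+1-j}\ge1$. By \eqref{small} we have $|D_\delta h_\sigma(x)|\le C\eps^{-m}$ for $\delta\in L^m$ and $m\le k$.

By the chain rule, $D_\delta\chi_\eps$ is a finite sum of terms, each of which is a bounded factor times a product of derivatives of the real and imaginary parts of the $h_\sigma$, of total order $m$. Hence $|D_\delta\chi_\eps(x)|\le C\eps^{-m}$. For $\gamma\in L^j$ with $j\le k$, the Leibniz rule now gives
\[
|D_\gamma(\chi_\eps f)(x)|\le C\sum_{m=0}^j\eps^{-m}\eps^{k+1-(j-m)}\le C\eps.\qedhere
\]
\end{proof}

\begin{theorem}\label{equality}
Let $G$ be any topological group. Then $\Uc_0(G)=\Uc(G)$ if and only if, for every compact $L\subseteq\Lg(G)$, the operators $D_\gamma$, $\gamma\in L$, span a finite-dimensional space.
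\end{theorem}

\begin{proof}
Assume the condition and let $R\in\Uc(G)$. By continuity, $R$ satisfies the estimate of Lemma~\ref{cutoff} for some $K$, $L$, $k$. The span of the operators $D_\gamma$, with $\gamma\in L^j$ and $j\le k$, has a finite basis $R_1,\dots,R_n\in\Uc_0(G)$. If $R_lf(\one)=0$ for all $l$, then Lemma~\ref{cutoff} gives $Rf(\one)=0$. So the functional $f\mapsto Rf(\one)$ is a linear combination of the functionals $f\mapsto R_lf(\one)$. By invariance, $R\in\Uc_0(G)$.

Now suppose that a compact set $L$ contains a sequence $(\gamma_n)_{n\ge1}$ for which the $D_{\gamma_n}$ are linearly independent. Define
\[
\Delta f=\sum_{n\ge1}2^{-n}D_{\gamma_n}^2f.
\]
The function $(g,\delta,\gamma)\mapsto D_\delta D_\gamma^2f(g)$ is continuous on $T_j(G)\times L$. Hence it is bounded locally on $T_j(G)$, uniformly in $\gamma\in L$. So the series and all its termwise derivatives converge locally uniformly on the spaces $T_j(G)$. It follows that $\Delta f$ is smooth and that $\|\Delta f\|_{K,L',k}\le\|f\|_{K,L\cup L',k+2}$. As $\Delta$ is local and invariant, $\Delta\in\Uc(G)$.

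Suppose that $\Delta\in\Uc_0(G)$. Then $\Delta$ is a linear combination of the $D_\sigma$ with $\sigma$ in a finite set $S$ of words. We may assume that $S$ contains the empty word and is stable under deletion of letters. The space
\[
\mathcal N=\{f\in\Ec(G)\mid D_\sigma f(\one)=0\text{ for all }\sigma\in S\}
\]
has finite codimension. For $f\in\mathcal N$, the Leibniz rule applied to the two expressions of $\Delta$ gives
\[
0=\Delta(f\bar f)(\one)=2\sum_{n\ge1}2^{-n}|D_{\gamma_n}f(\one)|^2.
\]
Thus the linearly independent functionals $f\mapsto D_{\gamma_n}f(\one)$ all vanish on $\mathcal N$, which is impossible.
\end{proof}

\subsection*{Special classes of groups}

\begin{corollary}\label{classes}
\begin{itemize}
\item[(a)] If $G$ is a direct product of feathered groups, then $\Uc_0(G)=\Uc(G)$ if and only if the operators $D_\gamma$, $\gamma\in\Lg(G)$, span a finite-dimensional space.
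\item[(b)] If $G$ is locally compact or pro-Lie, then $\Uc_0(G)=\Uc(G)$ if and only if $\dim\Lg(G)<\infty$.
\item[(c)] If $G$ is a locally convex space, then $\Uc_0(G)=\Uc(G)$ if and only if all compact subsets of $G$ are finite dimensional.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), sufficiency is immediate from Theorem~\ref{equality}. Assume that $\Uc_0(G)=\Uc(G)$. Let $(R_i)_{i\in I}$ be a basis of the real span of all $D_\gamma$, and write $D_\gamma=\sum_ir_i(\gamma)R_i$. By Theorem~\ref{equality}, only finitely many $r_i$ are nonzero on a given compact set. They are continuous there, since the functionals $R\mapsto Rf(\one)$ separate the points of the span of finitely many $R_i$. So $(\gamma,\xi)\mapsto\sum_ir_i(\gamma)\xi_i$ is $k$-continuous on $\Lg(G)\times\RR^I=\Lg(G\times\RR^I)$. By Proposition~\ref{feathered} and Lemma~\ref{kR} it is continuous, hence bounded near $(0,0)$. Therefore all but finitely many $r_i$ vanish on one neighborhood of $0$. They vanish everywhere because $r_i(s\gamma)=sr_i(\gamma)$. Thus $I$ is finite.

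In (b) and (c) the map $\gamma\mapsto D_\gamma$ is linear and injective, by Lemma~\ref{lie} and the Hahn--Banach theorem respectively. For (b) it remains to note that $\{0\}\cup\{e_i\mid i\in I\}$ is compact in $\RR^I$.
\end{proof}

\begin{example}
Equality holds for the infinite-dimensional group $\RR^{(\NN)}$. It fails for every infinite-dimensional Banach space, and for $\TT^\NN$. In particular, the equality for locally compact groups that is quoted from \cite{Ak95} in \cite[Rem.~3.15]{BN14} must be understood with a completion in place of $\Uc_0(G)$. By Theorem~\ref{main}(c), a locally compact group $G$ satisfies $\Uc_0(G)=\Uc(G)$ exactly when the exponential law holds for $G$ and every $H$.
\end{example}

As in \cite{BN14}, we give $\Uc(G)$ the topology defined by the seminorms $R\mapsto|Rf(\one)|$, $f\in\Ec(G)$. Recall that a locally convex space has the \emph{approximation property} if its identity is a limit, uniformly on precompact sets, of continuous operators of finite rank.

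\begin{corollary}\label{density}
If $G$ is a pro-Lie group, or a locally convex space with the approximation property, then $\Uc_0(G)$ is dense in $\Uc(G)$.
\end{corollary}

\begin{proof}
Call $f\in\Ec(G)$ \emph{flat} if $D_\gamma f(\one)=0$ for all words $\gamma$. As in the proof of \cite[Cor.~5.3]{BN14}, the Hahn--Banach theorem reduces the assertion to showing that $Rf(\one)=0$ for every flat $f$ and every $R\in\Uc(G)$.

Let $G$ be pro-Lie, $K\subseteq G$ compact, and $j\ge1$. The function $(g,\gamma)\mapsto D_\gamma f(g)$ is multilinear in $\gamma\in\Lg(G)^j$, and it is bounded on $K\times O^j$ for some neighborhood $O$ of $0$ in $\Lg(G)=\RR^I$. This neighborhood contains a subspace of finite codimension, and $(D_\gamma f)|_K=0$ whenever one letter of $\gamma$ lies in that subspace. So these restrictions span a finite-dimensional space, and Lemma~\ref{cutoff} applies.

Let $G$ be a locally convex space and $T$ a continuous operator of finite rank on it. We have $D_{(v_1,\dots,v_j)}(f\circ T)=(D_{(Tv_1,\dots,Tv_j)}f)\circ T$. Hence $f\circ T$ satisfies the hypotheses of Lemma~\ref{cutoff}, and $R(f\circ T)(0)=0$. The same formula shows that $f\circ T\to f$ in $\Ec(G)$ when $T$ tends to the identity uniformly on compact sets. Thus $Rf(0)=0$.
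\end{proof}

\begin{remark}
Corollary~\ref{density} applies to $\ell^1(\NN)$, which has no smooth bump functions \cite{BF66} and is therefore not covered by \cite[Cor.~5.3]{BN14}. We do not know whether $\Uc_0(G)$ is dense in $\Uc(G)$ for every topological group. Nor do we have an intrinsic description of all exponential pairs $(H,G)$ when $G$ is not locally compact.
\end{remark}

\end{document}
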